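\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\newcommand\CP{{\mathbb C}\mathbb{P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\Sq{\operatorname{Sq}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Almost complex manifolds with small sum of Betti numbers]{On almost complex manifolds with sum of Betti numbers at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that an almost complex rational homology sphere has dimension two or six, and that a closed almost complex manifold with sum of Betti numbers three has dimension four. This recovers both main theorems of Albanese and Milivojevi\'c, the second in the sharper form due to Hu and Su. The proof rests on the Chern classes of a single zero locus. It uses no index theory and no Bernoulli numbers.
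\end{abstract}

\maketitle

\section{Introduction}

How little rational cohomology can a closed almost complex manifold have? In positive dimension the sum of the Betti numbers is at least two, and the Hopf manifolds $S^1\times S^{2n-1}$ show that the value four occurs in every positive even dimension. Albanese and Milivojevi\'c \cite{AM} proved that the value two occurs only in dimensions $2$ and $6$, and that the value three can occur only if the dimension is a power of two. Hu \cite{Hu} and Su \cite{Su} independently showed that this power of two must be $4$. The minimal sum is therefore four in every even dimension from $8$ on. We give a simpler proof of these results, which appear in sections 2 and 3 as follows. Throughout, $M$ is smooth, connected and of positive dimension.

\begin{theorem*}
A rational homology sphere $M$ which carries an almost complex structure has dimension $2$ or $6$.
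\end{theorem*}

\begin{theorem*}
If the Betti numbers of a closed almost complex manifold $M$ add up to three, then $\dim M=4$. In particular, $\dim M$ is a power of two.
\end{theorem*}

The earlier proofs evaluate genera on $M$ itself, by means of the signature and index theorems. We pass instead to the zero set of a section of $TM\otimes\mathcal O(1)$ over $M\times\CP^k$. In the Chern classes of this submanifold the unknown middle Chern class of $M$ cancels, and only the dimension and Euler characteristic of $M$ remain. Two classical congruences then finish the argument. One comes from the Steenrod power $P^1$ and is proved below. The other combines the formulas $p_1=3\sigma$ and $c_1^2\equiv\sigma \pmod 8$ for four-manifolds.

Section 4 is not needed for either theorem. It contains an independent one-paragraph proof of the power of two statement alone.

\section{Almost complex rational homology spheres}

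By a \emph{rational homology sphere} we mean a closed manifold with the rational cohomology of the sphere of the same dimension. Borel and Serre \cite{BS} settled the case of the spheres themselves with Steenrod powers. They showed that if $M^{2n}$ is closed and almost complex with $c_1=\dots=c_{n-1}=0$, then every prime $p<n$ divides $n\chi(M)$. On a rational homology sphere these classes are only known to be torsion, so they might survive modulo $p$. In \cite{AM} the theorem is proved instead with the signature theorem and the index of a twisted spin${}^c$ Dirac operator. We will see that torsion does no harm, because Chern numbers can be computed rationally.

For a complex vector bundle with Chern roots $x_i$, put $s_r=\sum_i x_i^r$. This is an integral polynomial in the Chern classes, and it is additive under Whitney sum. Rationally it is determined by $\log c=\sum_{r\geq1}(-1)^{r-1}s_r/r$, where $c$ is the total Chern class.

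\begin{lemma}\label{locus}
Let $M^{2n}$ be a closed almost complex manifold and let $1\leq k\leq n$. Suppose $c_i(M)$ is torsion for $0<i<k$. Then there is a closed stably almost complex manifold $X^{2k}$, not necessarily connected, with a class $h\in H^2(X;\ZZ)$ such that $\int_X h^k=\chi(M)$ and, in rational cohomology,
$$s_r(X)=(k+1-n)\,h^r\qquad\text{for all } r\geq 1.$$
\end{lemma}

\begin{proof}
Let $X\subset M\times\CP^k$ be the zero set of a smooth section of $E=TM\otimes_{\mathbb C}\mathcal O(1)$ transverse to the zero section, and let $h=c_1(\mathcal O(1))$. The normal bundle of $X$ is $E|_X$, so $X$ is stably almost complex of dimension $2k$. It is Poincar\'e dual to $c_n(E)$, and
$$c(E)=\sum_{i=0}^n c_i(M)(1+h)^{n-i}.$$
As $h^{k+1}=0$, we get $\int_Xh^k=\int_{M\times\CP^k}c_n(M)\,h^k=\chi(M)$.

Now restrict to $H^*(X;\QQ)$. There $c_i(M)$ vanishes for $0<i<k$ by hypothesis, and for $i>k$ by dimension. The class $\gamma=c_k(M)|_X$ has top degree, so $\gamma h=0$. Hence $c(M)$ restricts to $1+\gamma$, and $c(E)$ restricts to $(1+h)^n+\gamma=(1+\gamma)(1+h)^n$. The Whitney formula gives
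$$c(X)=\frac{(1+\gamma)(1+h)^{k+1}}{(1+\gamma)(1+h)^n}=(1+h)^{k+1-n},$$
and the claim follows on taking logarithms.
\end{proof}

The manifold $X$ is modelled on the standard resolution of the locus where $k+1$ vector fields become linearly dependent; compare \cite[Chapter 14]{F}. The next lemma and its proof are classical in complex cobordism (see \cite[Chapter VII]{St}).

\begin{lemma}\label{steenrod}
If $p$ is an odd prime and $X^{2p-2}$ is a closed stably almost complex manifold, then $p$ divides $\int_X s_{p-1}(X)$.
\end{lemma}

\begin{proof}
Embed $X$ in a large sphere $S^N$ with complex normal bundle $\nu$ stably inverse to $TX$, and let $U$ be the mod $p$ Thom class of $\nu$. Then $P^1U=s_{p-1}(\nu)U$. Indeed, for a line bundle $P^1U=U^p=c_1^{p-1}U$, and the general case follows from the Cartan formula and the splitting principle. Let $f$ be the collapse map from $S^N$ to the Thom space of $\nu$. Since $0<\deg U<N$, we have $f^*U=0$. So, modulo $p$,
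\[0=\int_{S^N}f^*P^1U=\int_Xs_{p-1}(\nu)=-\int_Xs_{p-1}(X).\qedhere\]
\end{proof}

Together the two lemmas give a version of the Borel--Serre congruence which allows torsion, and which involves only the first few Chern classes.

\begin{proposition}\label{prime}
Let $M^{2n}$ be a closed almost complex manifold and $p\leq n+1$ an odd prime. If $c_i(M)$ is torsion for $0<i<p-1$, then $p$ divides $n\chi(M)$.
\end{proposition}

\begin{proof}
Lemma \ref{locus} with $k=p-1$ gives $\int_Xs_{p-1}(X)=(p-n)\chi(M)$. Now apply Lemma \ref{steenrod}.
\end{proof}

\begin{theorem}
A rational homology sphere $M$ which carries an almost complex structure has dimension $2$ or $6$.
\end{theorem}

\begin{proof}
Write $\dim M=2n$. Then $\chi(M)=2$ and $c_i(M)$ is torsion for $0<i<n$. By Proposition \ref{prime}, every odd prime $p\leq n+1$ divides $n$. If $n$ is even, this fails for a prime factor of $n+1$. If $n\geq5$ is odd, it fails for a prime factor of $n-2$. So $n=1$ or $3$.
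\end{proof}

\section{Sum of Betti numbers 3}

Suppose now that the Betti numbers of a closed almost complex manifold $M^{2n}$ add up to three. Poincar\'e duality forces $b_0=b_n=b_{2n}=1$. It also shows that a generator of $H^n(M;\QQ)$ has non-zero square, so $n$ is even. Thus
\begin{equation}\label{setup}
n=2m,\qquad \chi(M)=3,\qquad c_i(M)\text{ is torsion for }0<i<m.
\end{equation}

From here, \cite{AM} writes the signature of $M$ in terms of Bernoulli numbers and counts factors of $2$. Hu \cite{Hu} removes the remaining dimensions using the integrality of the Todd genus and estimates for zeta values. The shortest earlier argument we know is that of Su \cite{Su}, also given by Li and Lin \cite{LL}. It deduces from the Riemann--Roch integrality theorem that $((m-1)!)^2$ divides $\int_Mc_m^2$. It then combines this with the $2$-adic valuations of the coefficients in the signature theorem, with a separate computation in dimension $8$. Those papers also treat larger middle Betti numbers, and \cite{LL} treats stable structures; we do not pursue either here.

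We need only one more application of Lemma \ref{locus}. The statement below is known: it is among the divisibility results which Hirzebruch \cite{H} obtained from the Riemann--Roch theorem (see also \cite{LW,Sa}), as is the case $p=3$ of Proposition \ref{prime}. Our proof uses two standard facts about a closed oriented four-manifold $X$ of signature $\sigma$. The first is that $\int_Xp_1=3\sigma$ \cite[\S19]{MS}. The second is that $\int_Xw^2\equiv\sigma\pmod 8$ for any integral lift $w$ of $w_2(X)$. This is van der Blij's lemma \cite[II.5.2]{MH} applied to the intersection form, of which $w$ is a characteristic element.

\begin{lemma}\label{eight}
Let $M^{2n}$ be a closed almost complex manifold with $n$ even, $\chi(M)$ odd and $c_1(M)$ torsion. Then $8$ divides $n$.
\end{lemma}

\begin{proof}
Take the four-manifold $X$ given by Lemma \ref{locus} with $k=2$, and put $a=3-n$. Rationally, $c_1(X)=s_1(X)=ah$ and $p_1(X)=s_2(X)=ah^2$. Since $c_1(X)$ lifts $w_2(X)$,
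$$a\chi(M)=\int_Xp_1(X)=3\sigma(X)\equiv3\int_Xc_1(X)^2=3a^2\chi(M)\pmod 8.$$
Cancelling the odd number $a\chi(M)$ leaves $1\equiv 3a=9-3n\pmod 8$, so $8\mid n$.
\end{proof}

\begin{theorem}
If the Betti numbers of a closed almost complex manifold $M$ add up to three, then $\dim M=4$.
\end{theorem}

\begin{proof}
In the notation of \eqref{setup}, suppose $m>1$. Then $c_1(M)$ is torsion, so $4\mid m$ by Lemma \ref{eight}. The numbers $m-1$ and $m+1$ are therefore odd, greater than one and prime to $m$. At least one of them is not divisible by $3$; let $p$ be a prime factor of that one. Then $p$ does not divide $6m$. But $p\leq m+1$, so Proposition \ref{prime} says that $p$ divides $n\chi(M)=6m$. This contradiction shows that $m=1$.
\end{proof}

\section{A remark on powers of 2}

In \cite{AM}, powers of two arise from the number of factors of $2$ in a factorial. They can also be explained by Adem's argument \cite{A} for maps of Hopf invariant one. A rational hypothesis gives no control of the full mod $2$ cohomology, so we run that argument in the subring generated by the Stiefel--Whitney classes. Hoekzema \cite{Ho} uses the middle Wu class in a similar way, for manifolds whose low Stiefel--Whitney classes vanish.

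\begin{proposition}
If $M^{2n}$ is a closed almost complex manifold with odd Euler characteristic, then $b_d(M)\neq0$ for some power of two $d\leq n$.
\end{proposition}

\begin{proof}
Let $A\subset H^*(M;\ZZ/2)$ be the subring generated by the Stiefel--Whitney classes. It is closed under Steenrod squares and contains the Wu classes $v_i$ \cite[\S\S8, 11]{MS}. Its elements have integral lifts, because $w(M)$ is the reduction of $c(M)$. The Steenrod algebra is generated by the $\Sq^d$ with $d$ a power of two \cite{A}, so $\Sq^n=\sum_d\Sq^d\theta_d$ for some Steenrod operations $\theta_d$, where $d$ runs over the powers of two not exceeding $n$. By Wu's formula, modulo $2$,
$$1=\int_Mw_{2n}=\int_M\Sq^nv_n=\sum_d\int_Mv_d\cdot\theta_d(v_n).$$
Choose $d$ for which the summand is non-zero, and choose integral lifts $\alpha$ of $v_d$ and $\beta$ of $\theta_d(v_n)$. Then $\int_M\alpha\beta$ is odd, so $\alpha\in H^d(M;\ZZ)$ has infinite order.
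\end{proof}

When the Betti numbers add up to three, the only possibility is $d=n$, and so $\dim M$ is a power of two.

\begin{thebibliography}{99}
\bibitem{A} Adem, J., 1952. \textit{The iteration of the Steenrod squares in algebraic topology}. Proceedings of the National Academy of Sciences, 38, pp.720--726.
\bibitem{AM} Albanese, M. and Milivojevi\'c, A., 2019. \textit{On the minimal sum of Betti numbers of an almost complex manifold}. Differential Geometry and its Applications, 62, pp.101--108.
\bibitem{BS} Borel, A. and Serre, J.-P., 1953. \textit{Groupes de Lie et puissances r\'eduites de Steenrod}. American Journal of Mathematics, 75(3), pp.409--448.
\bibitem{F} Fulton, W., 1998. \textit{Intersection theory}, second edition. Springer.
\bibitem{H} Hirzebruch, F., 1999. \textit{On the Euler characteristic of manifolds with $c_1=0$. A letter to V.~Gritsenko}. Algebra i Analiz, 11(5), pp.126--129.
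\bibitem{Ho} Hoekzema, R.S., 2017. \textit{Manifolds with odd Euler characteristic and higher orientability}. arXiv:1704.06607.
\bibitem{Hu} Hu, J., 2021. \textit{Almost complex manifolds with total Betti number three}. arXiv:2108.06067.
\bibitem{LL} Li, P. and Lin, W., 2024. \textit{Explicit formulas for the Hattori--Stong theorem and applications}. arXiv:2409.05107.
\bibitem{LW} Libgober, A.S. and Wood, J.W., 1990. \textit{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}. Journal of Differential Geometry, 32(1), pp.139--154.
\bibitem{MH} Milnor, J. and Husemoller, D., 1973. \textit{Symmetric bilinear forms}. Springer.
\bibitem{MS} Milnor, J. and Stasheff, J., 1974. \textit{Characteristic classes}. Princeton University Press.
\bibitem{Sa} Salamon, S.M., 1995. \textit{Cohomology of K\"ahler manifolds with $c_1=0$}. arXiv:dg-ga/9502005.
\bibitem{St} Stong, R.E., 1968. \textit{Notes on cobordism theory}. Princeton University Press.
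\bibitem{Su} Su, Z., 2022. \textit{Almost complex manifold with Betti number $b_i=0$ except $i=0,n/2,n$}. arXiv:2204.04800.
\end{thebibliography}

\end{document}
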